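# Entropic repulsion under disconnection for the Gaussian free field: a short proof by isoperimetry and reflection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chiarini and Nitzschner proved that when a level set of the Gaussian free field on $\mathbb Z^d$ disconnects a macroscopic body, the field is pinned to a multiple of the body's harmonic potential. We give a short proof of their theorem, in full generality and with an explicit rate. Gaussian isoperimetry reduces the theorem to a deterministic bound on a Dirichlet energy. That bound follows from reflecting a function about a level and applying Cauchy–Schwarz. The proof needs no solidification estimate, no enumeration of interfaces and no Markov decomposition of the field.

## 1. Introduction

### Setting

Let $d\ge3$. Let $g$ be the Green function of simple random walk on $\mathbb Z^d$, and let $\varphi$ be the centered Gaussian field with covariance $g$. Paths are nearest-neighbor paths, and distances in $\mathbb Z^d$ are measured in the sup norm. For $K\subset\mathbb R^d$ put $K_N=NK\cap\mathbb Z^d$.

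Fix $M>0$ and a compact set $A\subset(-M,M)^d$ with non-empty interior $\mathring A$. The *disconnection event* $\mathcal D_N$ at level $\alpha$ is the event that no path in $\{\varphi\ge\alpha\}$ joins $A_N$ to $S_N=\{x:|x|_\infty=\lfloor MN\rfloor\}$.

We recall the critical level $\bar h$ of [Sz, (5.1)–(5.3)]. For $L\ge1$ and $z\in L\mathbb Z^d$, consider the lattice boxes
$$B_z=z+[0,L)^d,\qquad D_z=z+[-3L,4L)^d .$$
Given levels $\delta<\gamma$, a *large component* of $B_z$ is a component of $B_z\cap\{\varphi\ge\gamma\}$ of diameter at least $L/10$. The box $B_z$ is *good* if it has a large component, and each of its large components is connected in $D_z\cap\{\varphi\ge\delta\}$ to each large component of the $2d$ adjacent boxes. Then $\bar h$ is the supremum of the levels $\ell$ such that, for all $\delta<\gamma<\ell$,
$$\mathbb P[B_0\text{ is not good}]=O(L^{-p})\quad\text{for every }p. \tag{1}$$
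This definition is our only input from percolation theory. It is known that $\bar h$ equals the percolation threshold [DGRS], but we do not use this.

Let $k(z)=\frac12\pi^{-d/2}\,\Gamma(\frac d2-1)\,|z|^{2-d}$ be the Green function of Brownian motion, and put $E(\eta)=\int\eta\,(k*\eta)$. Let $h(z)$ be the probability that Brownian motion started at $z$ hits $\mathring A$, and let $\operatorname{cap}$ denote Brownian capacity. Throughout, $\alpha<\bar h$ and
$$a=\bar h-\alpha,\qquad I=\frac{a^2}{2d}\operatorname{cap}(\mathring A).$$

For $f:\mathbb Z^d\to\mathbb R$, define the signed measure $X_Nf=N^{-d}\sum_xf(x)\delta_{x/N}$. For compact $J\subset\mathbb R^d$, let $\mathrm{Lip}_1(J)$ be the set of functions on $\mathbb R^d$, supported in $J$, whose sup norm and Lipschitz constant sum to at most $1$. Put
$$|\nu|_J=\sup_{\eta\in\mathrm{Lip}_1(J)}|\langle\nu,\eta\rangle|,\qquad E_J=\sup_{\eta\in\mathrm{Lip}_1(J)}E(\eta)<\infty .$$
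We identify a function on $\mathbb R^d$ with the measure having that density.

**Theorem 1.** *For every $\alpha<\bar h$, $\Delta>0$ and compact $J\subset\mathbb R^d$,*
$$\limsup_{N\to\infty}\frac1{N^{d-2}}\log\mathbb P\big[\mathcal D_N,\ |X_N\varphi+ah|_J\ge\Delta\big]\le-I-\frac{\Delta^2}{4d\,E_J}.$$

If $J$ has empty interior, then $\mathrm{Lip}_1(J)=\{0\}$ and the event is empty. So we may assume $E_J>0$.

### Previous results

Theorem 1 is the main theorem of Chiarini and Nitzschner [CN1, Theorem 4.1], who have an unspecified positive constant in place of $\Delta^2/(4dE_J)$. The bound $\limsup N^{2-d}\log\mathbb P[\mathcal D_N]\le-I$ is due to Sznitman [Sz] for a box and to Nitzschner [Ni] for general $A$.

The proof in [CN1] uses:

- a Markov decomposition of the field, with a super-exponential estimate on the number of bad boxes [Sz];
- a two-scale coarse graining that enumerates "porous interfaces" [NS, Ni];
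- the solidification estimates of Nitzschner and Sznitman [NS], a multiscale theorem about Brownian motion;
- a strong coupling of random walk with Brownian motion;
- variance and chaining bounds for auxiliary Gaussian processes.

The later work that I know of keeps this architecture. The extension to random conductances [CN2] proves pinning for one test function at a time, using coarse graining and a discrete solidification theorem (see also [CLN]). Chiarini, Muirhead and Nitzschner [CMN] recently obtained disconnection rates for a broad class of Gaussian fields. For non-convex sets, in the regime containing the free field, they too use the coarse graining and the solidification estimates of [NS].

### What is new

We prove Theorem 1 with none of the five ingredients above. The explicit rate, quadratic in $\Delta$ and independent of $A$, $M$ and $\alpha$, also appears to be new. The proof has three steps.

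1. By Gaussian isoperimetry, it suffices to bound from below the energy of any function $f$ that turns a *typical* configuration $\psi$ into a configuration $\psi-f$ in the rare event.
2. In a typical configuration *every* box of side $N^{1/(d+2)}$ is good. So if $\psi-f$ disconnects, then $f$ nearly reaches the level $a$ on a surface around $A_N$, up to a small total error (Lemma 2).
3. Reflecting $f$ inside that surface gives both the capacity bound and its stability (Lemma 3).

The earlier proofs need boxes of side at least about $(N\log N)^{1/(d-1)}$ in order to afford a union bound over interfaces. We take no such union bound, so our boxes can be much smaller. At our scale a crude Cauchy–Schwarz estimate takes the place of solidification.

Several ideas are borrowed. Deriving Gaussian large deviation bounds from isoperimetry is classical [BL], [Le, Chapter 4]. Isoperimetry has been used in level-set percolation for other purposes [DM, Mu]. The chaining of good boxes comes from [Sz]. The idea that excess capacity controls the energy distance to $h$ appears in [CN1, Lemma 2.2].

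Sections 2–4 contain the whole proof of Theorem 1. Section 5 derives the other two theorems of [CN1] by the same method.

## 2. Three textbook facts

### 2.1 The Green function

Orient each edge of $\mathbb Z^d$ once, and let $\nabla f(e)$ be the increment of $f$ along $e$. Put
$$\mathcal E(f,f')=\frac1{2d}\sum_e\nabla f(e)\,\nabla f'(e),\qquad\|f\|^2=\mathcal E(f,f).$$
Let $\mathbb H$ be the space of functions that have $\|f\|<\infty$ and tend to $0$ at infinity.

We use the estimate $g(0,x)=d\,k(x)+O(|x|^{-d})$ [LL, Theorem 4.3.1]. It implies that the increments of $g(0,\cdot)$ at $x$ are $O(|x|^{1-d})$. So for finitely supported $\mu$, the potential $G\mu=\sum_yg(\cdot,y)\mu(y)$ lies in $\mathbb H$. Moreover,
$$\mathcal E(G\mu,f)=\sum_x\mu(x)f(x)\qquad(f\in\mathbb H). \tag{2}$$
For finitely supported $f$ this is summation by parts. In general, apply it to $\operatorname{sgn}(f)(|f|-t)_+$ and let $t\downarrow0$.

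For continuous, compactly supported $\eta$, put $\eta^N(x)=\eta(x/N)/(dN^2)$. Then
$$\sup_x\big|G\eta^N(x)-(k*\eta)(x/N)\big|\to0,\qquad N^{2-d}\|G\eta^N\|^2\to\frac{E(\eta)}d,\qquad\|\nabla G\eta^N\|_\infty=O(1/N). \tag{3}$$
The first statement is convergence of Riemann sums. The singularity is harmless, since the terms with $|x-y|\le\theta N$ contribute $O(\theta^2+N^{-2})$. The second statement follows from the first and (2). Both limits are uniform over $\eta\in\mathrm{Lip}_1(J)$. The third statement follows by summing the bound on the increments of $g$.

We record two consequences. Since $\langle X_Nf,\eta\rangle=dN^{2-d}\sum_x\eta^N(x)f(x)$, Cauchy–Schwarz in (2) gives
$$|X_Nf|_J^2\le(dE_J+o(1))\,N^{2-d}\|f\|^2\qquad\text{uniformly in }f\in\mathbb H. \tag{4}$$
Also, $\operatorname{Var}\langle X_N\varphi,\eta\rangle=d^2N^{4-2d}\|G\eta^N\|^2\to0$. By Arzelà–Ascoli, $\mathrm{Lip}_1(J)$ has a finite $\theta$-net $(\eta_i)$ in the sup norm, and
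$$|X_N\varphi|_J\le\sum_i|\langle X_N\varphi,\eta_i\rangle|+\theta N^{-d}\sum_{x\in J_N}|\varphi_x|.$$
Taking expectations, and letting $N\to\infty$ and then $\theta\to0$, gives
$$\mathbb E\,|X_N\varphi|_J\to0. \tag{5}$$

### 2.2 Equilibrium measures

A compact set $K$ carries a measure $e_K$ of mass $\operatorname{cap}(K)$ whose potential $h_K=k*e_K\le1$ is the Brownian hitting probability of $K$. If compact sets $K$ increase to $\mathring A$, then $\operatorname{cap}(K)\uparrow\operatorname{cap}(\mathring A)$ and $h_K\uparrow h$ [PS, Chapter 3, §1].

Consequently, for each $\varepsilon>0$ and compact $J$, there are $b\in(0,a)$ and a continuous $\rho\ge0$, compactly supported in $\mathring A$, such that $v=k*\rho$ satisfies
$$\sup v<b,\qquad\frac bd\int\rho>2I-\varepsilon,\qquad\int_J|v-ah|<\varepsilon. \tag{6}$$
Indeed, let $0<t<b<a$ and $\rho=t\,e_K*\chi$, where $\chi$ is a smooth probability density. Then $v=t\,h_K*\chi\le t$ and $\int\rho=t\operatorname{cap}(K)$. Take $t$ close to $a$, then $K\subset\mathring A$ large, and then $\chi$ supported close to $0$.

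### 2.3 Gaussian isoperimetry

The isoperimetric inequality of Borell [Bo] and Sudakov–Tsirelson [ST] has the following standard consequence. If two Borel sets in $\mathbb R^n$ are at Euclidean distance at least $r$, and one has standard Gaussian measure at least $\frac12$, then the other has measure at most $e^{-r^2/2}$.

Call an event *local* if it depends on finitely many coordinates of $\varphi$. For the free field, the statement becomes:

> **(Iso)** Let $\mathcal T$ and $\mathcal R$ be local events with $\mathbb P[\mathcal T]\ge\frac12$, and let $r\ge0$. Suppose that $\|f\|\ge r$ whenever $\psi\in\mathcal T$, $f\in\mathbb H$ and $\psi-f\in\mathcal R$. Then $\mathbb P[\mathcal R]\le e^{-r^2/2}$.

To see this, let both events depend only on the finite set $\Lambda$, and let $Q=(g(x,y))_{x,y\in\Lambda}$, a positive definite matrix. Then $\varphi|_\Lambda=Q^{1/2}\xi$ with $\xi$ standard Gaussian. Suppose $Q^{1/2}s\in\mathcal T$ and $Q^{1/2}t\in\mathcal R$. The function $f=G(Q^{-1/2}(s-t))$ equals $Q^{1/2}(s-t)$ on $\Lambda$, and $\|f\|=|s-t|_2$ by (2). Hence $|s-t|_2\ge r$, as required.

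## 3. Two lemmas

For finite $U\subset\mathbb Z^d$, let $\partial U$ be the set of points of $U$ with a neighbor outside $U$. The amount by which $f$ fails to reach the level $b$ on $\partial U$ is
$$\operatorname{def}_b(f,U)=\sum_{x\in\partial U}(b-f(x))_+ .$$

**Lemma 2 (disconnection forces a barrier).** *Let $K\subset\mathring A$ be compact and let $0<b<a$. There are a constant $C$ and local events $\mathcal G_N$, with $\mathbb P[\mathcal G_N]\to1$, such that the following holds for large $N$. If $\psi\in\mathcal G_N$, $f\in\mathbb H$ and $\psi-f\in\mathcal D_N$, then some finite set $U\supset K_N$ satisfies*
$$\operatorname{def}_b(f,U)\le CN^{\frac{d+1}{d+2}}\|f\|^2 .$$

*Proof.* Choose $\alpha+b<\delta<\gamma<\bar h$, and put $s=\delta-\alpha-b>0$ and $L=\lfloor N^{1/(d+2)}\rfloor$. Let $\mathcal G_N$ be the event that all boxes $B_z$ with $|z|_\infty\le2MN$ are good. Their number is polynomial in $L$, so $\mathbb P[\mathcal G_N]\to1$ by (1) and translation invariance.

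Let $\psi$ and $f$ be as in the statement, and put
$$f^*(x)=\max_{|y-x|_\infty\le4L}f(y),\qquad W=\{x:f^*(x)>b+s\}.$$
The set $W$ is finite because $f$ tends to $0$. Let $U$ be the complement of the infinite component of $\mathbb Z^d\setminus W$. Then $U$ is finite and $\partial U\subset W$.

To prove $K_N\subset U$, take any path $\pi$ that starts in $K_N$ and stops on first reaching $\{|x|_\infty=\lfloor MN\rfloor+L\}$. We must show that $\pi$ meets $W$. For large $N$, the boxes visited by $\pi$ are all good for $\psi$. Joining their large components in order gives a path $\pi'$ in $\{\psi\ge\delta\}$ that stays within distance $4L$ of $\pi$. Its endpoints are within distance $L$ of those of $\pi$. So for large $N$, the path $\pi'$ starts in $A_N$ and meets $S_N$.

Since $\psi-f\in\mathcal D_N$, some point $y$ of $\pi'$ has $\psi(y)-f(y)<\alpha$. Thus $f(y)>\delta-\alpha=b+s$, and $\pi$ meets $W$.

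It remains to bound the defect. If $x\in\partial U$ and $f(x)<b$, then $f^*(x)-f(x)$ exceeds both $s$ and $b-f(x)$. Therefore
$$\operatorname{def}_b(f,U)\le\frac1s\sum_{x\in\mathbb Z^d}\big(f^*(x)-f(x)\big)^2 .$$
Each point of the ball $B(x,4L)=\{y:|y-x|_\infty\le4L\}$ is joined to $x$ by at most $4dL$ distinct edges of that ball. By Cauchy–Schwarz,
$$\big(f^*(x)-f(x)\big)^2\le4dL\sum_{e\subset B(x,4L)}|\nabla f(e)|^2 .$$
Each edge lies in at most $(8L+1)^d$ such balls. Summing over $x$ gives $\operatorname{def}_b(f,U)\le CL^{d+1}\|f\|^2$. ∎

**Lemma 3 (reflection).** *Let $U$ be finite, let $\mu\ge0$ be supported in $U$ with total mass $|\mu|$, and suppose that $u=G\mu\le b$. Then for every $f\in\mathbb H$,*
$$\|f\|^2\ge b|\mu|+\tfrac12\|f-u\|^2-2\|\nabla u\|_\infty\operatorname{def}_b(f,U).$$

*Proof.* Reflect $f$ upwards about the level $b$ inside $U$:
$$\tilde f=b+|f-b|\ \text{ on }U,\qquad\tilde f=f\ \text{ off }U .$$
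On an edge with both endpoints in $U$, or neither, we have $|\nabla\tilde f|\le|\nabla f|$. On an edge joining $x\in U$ to a point outside $U$, we have $|\nabla\tilde f|\le|\nabla f|+2(b-f(x))_+$. Write $R=2\|\nabla u\|_\infty\operatorname{def}_b(f,U)$. Each point lies on $2d$ edges, so
$$\mathcal E(u,\tilde f)\le\|u\|\,\|f\|+R\le\tfrac12\|u\|^2+\tfrac12\|f\|^2+R .$$
On $U$ we have $f+\tilde f\ge2b$. Hence, by (2),
$$2b|\mu|\le\mathcal E(u,f)+\mathcal E(u,\tilde f)\le\|u\|^2+\|f\|^2-\tfrac12\|f-u\|^2+R .$$
Finally, $\|u\|^2=\sum_x\mu(x)u(x)\le b|\mu|$. ∎

## 4. Proof of Theorem 1

Fix $0<\varepsilon<\Delta/2$. Take $b,\rho,v$ as in (6), and put $u_N=G\rho^N$. By (3), (6) and convergence of Riemann sums, for large $N$ we have
$$u_N\le b,\qquad b|\rho^N|\ge(2I-\varepsilon)N^{d-2},\qquad|X_Nu_N-ah|_J\le\varepsilon,\qquad\|\nabla u_N\|_\infty=O(1/N). \tag{7}$$
Let $\mathcal G_N$ be given by Lemma 2 with $K=\operatorname{supp}\rho$. All $o(1)$ terms below are uniform in $\psi$ and $f$.

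Suppose that $\psi\in\mathcal G_N$, $f\in\mathbb H$ and $\psi-f\in\mathcal D_N$. Apply Lemma 3 with $\mu=\rho^N$ and the set $U$ from Lemma 2. The error term is $O(N^{-1/(d+2)})\|f\|^2$, so
$$(1+o(1))\,\|f\|^2\ge(2I-\varepsilon)N^{d-2}+\tfrac12\|f-u_N\|^2 . \tag{8}$$

Now consider the local events
$$\mathcal T=\mathcal G_N\cap\{|X_N\varphi|_J\le\varepsilon\},\qquad\mathcal R=\mathcal D_N\cap\{|X_N\varphi+ah|_J\ge\Delta\}.$$
By (5), $\mathbb P[\mathcal T]\to1$. Let $\psi\in\mathcal T$, $f\in\mathbb H$ and $\psi-f\in\mathcal R$. The triangle inequality and (7) give
$$\Delta\le|X_N\psi|_J+|X_N(f-u_N)|_J+|X_Nu_N-ah|_J\le|X_N(f-u_N)|_J+2\varepsilon .$$
Apply (4) to $f-u_N$ and insert the result in (8). This yields
$$\tfrac12\|f\|^2\ge\Big(I-\frac\varepsilon2+\frac{(\Delta-2\varepsilon)^2}{4dE_J}-o(1)\Big)N^{d-2}.$$
By (Iso),
$$\limsup_{N\to\infty}N^{2-d}\log\mathbb P[\mathcal R]\le-I+\frac\varepsilon2-\frac{(\Delta-2\varepsilon)^2}{4dE_J}.$$
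Letting $\varepsilon\to0$ proves the theorem. ∎

Taking $\mathcal T=\mathcal G_N$ and $\mathcal R=\mathcal D_N$ instead, (8) and (Iso) also give the upper bound on $\mathbb P[\mathcal D_N]$ of [Sz, Ni].

## 5. The profile and push-down theorems

This section is not needed for Theorem 1. In both proofs we take $J=\operatorname{supp}\eta$ and define $b,v,u_N,\mathcal G_N$ as in Section 4. Constants $C$ do not depend on $N$ or $\varepsilon$.

### The local profile

Let $F:\mathbb R^{\mathbb Z^d}\to\mathbb R$ be a bounded Lipschitz function of finitely many coordinates, and let $\eta$ be continuous with compact support. Put
$$Y_N(\varphi)=N^{-d}\sum_x\eta(x/N)F(\varphi_{x+\cdot}),\qquad m(t)=\mathbb EF(\varphi+t),\qquad\bar Y=\int\eta(z)\,m(-ah(z))\,dz .$$

**Theorem 4** ([CN1, Theorem 5.1], here with a quadratic rate). *There is $c=c(d,\eta,F)>0$ such that for all $\Delta>0$,*
$$\limsup_{N\to\infty}N^{2-d}\log\mathbb P\big[\mathcal D_N,\ |Y_N(\varphi)-\bar Y|\ge\Delta\big]\le-I-c\Delta^2 .$$

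*Proof.* The function $Y_N$ depends only on a box $\Lambda$ of side $O(N)$. For every configuration $\psi$ and every $f\in\mathbb H$,
$$|Y_N(\psi+f)-Y_N(\psi)|\le CN^{-d}\sum_{x\in\Lambda}|f(x)|\le\kappa N^{1-d/2}\|f\|, \tag{9}$$
with $\kappa=\kappa(d,\eta,F)>0$. The second inequality follows from (2) with $\mu=\operatorname{sgn}(f)1_\Lambda$, because $\|G\mu\|^2\le\sum_{x,y\in\Lambda}g(x,y)=O(N^{d+2})$.

The Gaussian Poincaré inequality says that a $\lambda$-Lipschitz function of a standard Gaussian vector has variance at most $\lambda^2$. In the coordinates of §2.3, (9) therefore gives $\operatorname{Var}Y_N(\varphi-u_N)\le\kappa^2N^{2-d}\to0$.

By stationarity and (3), $\mathbb EY_N(\varphi-u_N)\to\int\eta\,m(-v)$. Since $m$ is Lipschitz, (6) shows that this limit differs from $\bar Y$ by less than $C\varepsilon$. Hence
$$\mathcal T=\mathcal G_N\cap\{|Y_N(\varphi-u_N)-\bar Y|\le C\varepsilon\}$$
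has probability tending to $1$.

If $\psi\in\mathcal T$ and $\psi-f$ lies in the event of the theorem, then (9) gives $\|f-u_N\|\ge\kappa^{-1}(\Delta-C\varepsilon)N^{d/2-1}$. Insert this in (8), apply (Iso), and let $\varepsilon\to0$. The theorem follows with $c=1/(4\kappa^2)$. ∎

### The one-sided bound

For upward deviations against a non-negative test function, a variant of Lemma 3 gains a factor of $2$.

**Theorem 5** ([CN1, Theorem 3.1]). *Let $\eta\ge0$ be continuous, compactly supported and not identically zero. For all $\Delta>0$,*
$$\limsup_{N\to\infty}N^{2-d}\log\mathbb P\big[\mathcal D_N,\ \langle X_N\varphi+ah,\eta\rangle\ge\Delta\big]\le-I-\frac{\Delta^2}{2dE(\eta)} .$$

*Proof.* In the setting of Lemma 3, let $V=G\nu$ with $\nu\ge0$ finitely supported. Define $p,q\in\mathbb H$ by
$$(p,q)=\big(\max(f,b),\,(b-f)_+\big)\ \text{ on }U,\qquad(p,q)=\big(f,\,(u-f)_+\big)\ \text{ off }U .$$
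On an edge with both endpoints in $U$, or neither,
$$2\nabla u\,\nabla p+2\nabla V\,\nabla q\le(\nabla f)^2+(\nabla u)^2+(\nabla V)^2 .$$
Inside $U$ this holds because $|\nabla p|+|\nabla q|=|\nabla f|$. Outside $U$ it holds because $2\nabla V\,\nabla q\le(\nabla V)^2+(\nabla u-\nabla f)^2$.

At $x\in\partial U$, the two formulas for $p(x)$ differ by $(b-f(x))_+$. Since $u\le b$, the two formulas for $q(x)$ differ by at most the same amount. So on an edge leaving $U$ at $x$, the inequality holds with error at most $2(|\nabla u|+|\nabla V|)(b-f(x))_+$.

Sum over all edges and use (2). Since $p\ge b$ on $U$, $q\ge u-f$ everywhere, and $\|u\|^2\le b|\mu|$, we obtain
$$\|f\|^2\ge b|\mu|+2\sum_x\nu(x)(u-f)(x)-\|V\|^2-2\big(\|\nabla u\|_\infty+\|\nabla V\|_\infty\big)\operatorname{def}_b(f,U). \tag{10}$$

Let $\mathcal T=\mathcal G_N\cap\{\langle X_N\varphi,\eta\rangle\le\varepsilon\}$, so that $\mathbb P[\mathcal T]\to1$. Suppose that $\psi\in\mathcal T$ and that $\psi-f$ lies in the event of the theorem. By (3) and (6), $\langle X_N(u_N-f),\eta\rangle\ge\Delta-C\varepsilon$ for large $N$.

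Apply (10) with $U$ from Lemma 2, $\mu=\rho^N$ and $\nu=\beta\eta^N$, where $\beta=\Delta/E(\eta)$. By (3) and (7),
$$(1+o(1))\,N^{2-d}\|f\|^2\ge2I-\varepsilon+\frac{2\beta(\Delta-C\varepsilon)-\beta^2E(\eta)}d-o(1).$$
Since $2\beta\Delta-\beta^2E(\eta)=\Delta^2/E(\eta)$, the theorem follows from (Iso) on letting $\varepsilon\to0$. ∎
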